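\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\D}{\mathscr{D}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\agk}{\mathrm{agk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\h}{\mathrm{H}}

\begin{document}

\title[A short proof of the localisation theorem]{A short proof of the localisation theorem for singularity categories of proper dg algebras}
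\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jin, Yang and Zhou proved that the singularity categories of three proper dg algebras form a short exact sequence whenever their derived categories form a recollement extending one step downwards. We give a short proof in which the two gluing triangles provide explicit quasi-inverses, one for the kernel and one for the quotient. We also reprove their generalisation to compactly generated triangulated categories, without assuming that these are algebraic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Buchweitz \cite{Buchweitz} and Orlov \cite{Orlov04} study singularities by discarding the perfect complexes from a bounded derived category. For a right noetherian ring $A$, what remains is the \emph{singularity category}
\[
\D_{\sg}(A)=\D^b(\mathrm{mod}\,A)/\K^b(\mathrm{proj}\,A).
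\]
For a proper dg algebra $A$ over a commutative noetherian ring $k$, one takes instead $\D_{\fg}(A)/\per(A)$, where $\D_{\fg}(A)$ consists of the dg modules whose total cohomology is finitely generated over $k$. The purpose of this paper is to give a simple proof of the following theorem of Jin, Yang and Zhou.

\begin{Thm}[{\cite[Theorems 1.1 and 4.1]{JYZ}}]\label{thm:intro}
Let $A$, $B$, $C$ be proper dg algebras over a commutative noetherian ring $k$, for instance module-finite $k$-algebras. If a recollement
\begin{equation}\label{rec:dg}
\xymatrix@C=4pc{\D(B) \ar[r]|{i_*} &\D(A) \ar@/_1pc/[l]_{i^*} \ar@/^1pc/[l]^{i^!} \ar[r]|{j^*} &\D(C) \ar@/_1pc/[l]_{j_!} \ar@/^1pc/[l]^{j_*}}
\end{equation}
extends one step downwards, then $i_*$ and $j^*$ give rise to a short exact sequence
\[
\D_{\sg}(B)\xrightarrow{\ \bar i_*\ }\D_{\sg}(A)\xrightarrow{\ \bar j^*\ }\D_{\sg}(C).
\]
\end{Thm}

As in \cite{JYZ}, triangle functors $\cT'\xrightarrow{G}\cT\xrightarrow{F}\cT''$ with $FG=0$ form a \emph{short exact sequence} when $G$ is fully faithful and $\cT/G(\cT')\to\cT''$ is an equivalence. For exactness \emph{up to direct summands}, the last functor need only be fully faithful, with every object of $\cT''$ a direct summand of an object in its image.

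The difficulty in Theorem~\ref{thm:intro} is that only the second row of \eqref{rec:dg} is guaranteed to pass to singularity categories. The first row preserves $\per$ but need not preserve $\D_{\fg}$, and for the third row it is the other way round. However, $i^*$ and $j_*$ do pass to the quotients formed with the intermediate category
\[
\cN=\{X\in\D_{\fg}(A)\mid j^*X\in\per(C)\},
\]
and the two gluing triangles show directly that there they are quasi-inverse to $i_*$ and $j^*$. So the sequence in the theorem is equivalent to the tautological one:
\begin{equation}\label{diag:proof}
\vcenter{\xymatrix@C=2.5pc{
\D_{\sg}(B)\ar[r]\ar@<-.7ex>[d]_{i_*} & \D_{\sg}(A)\ar[r]\ar@{=}[d] & \D_{\sg}(C)\ar@<.7ex>[d]^{j_*}\\
\cN/\per(A)\ar[r]\ar@<-.7ex>[u]_{i^*} & \D_{\fg}(A)/\per(A)\ar[r] & \D_{\fg}(A)/\cN.\ar@<.7ex>[u]^{j^*}
}}
\end{equation}
The details are in Sections~\ref{s:prelim}--\ref{s:main}. The only results used without proof are the construction of the triangle quotient and the fact that the compact dg modules are the perfect ones. In Section~\ref{s:agk} we read the same argument in the opposite categories and obtain the analogous theorem for AGK categories.

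The proof in \cite{JYZ} first establishes short exact sequences for $\per$ and for $\D_{\fg}$, and applies a $3\times3$ lemma of Kalck and Yang \cite[Lemma 3.2]{KY}. It then shows that $\bar i_*$ is full by rewriting roofs with the octahedral axiom, and deduces that it is faithful. Sun, Zhang and Zhang prove a version for certain approximable triangulated categories \cite[Corollary 1.3]{SZZ}. Their tools for passing to quotients are the same $3\times3$ lemma and Verdier's factorisation criterion for full faithfulness \cite[Lemmas 2.5 and 2.6]{SZZ}. The proof of Theorem~\ref{thm:intro} given here dispenses with the two preliminary exact sequences, the $3\times3$ lemma, the rewriting of roofs and the factorisation criterion.

Its ingredients have precedents. X.-W.~Chen uses a preimage such as $\cN$ to show that a quotient functor induces a quotient functor \cite[Lemma 2.1]{Chen10}. In \cite{Chen14} he obtains singular equivalences from homological epimorphisms for which the unit $X\to i_*i^*X$ has perfect cone for all $X\in\D^b(\mathrm{mod}\,A)$. Passing adjoint functors to quotients is also a familiar device, see \cite[Section 1]{Orlov04} and \cite[Proposition 2.5]{LiuLu}. What we add is the observation that the perfect cone argument is always available on $\cN$, and that this is enough for the whole theorem.

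Jin, Yang and Zhou also prove the following more general result when $\cT$ is algebraic \cite[Theorems 1.3 and 6.1]{JYZ}, by lifting all the data to dg categories. In Section~\ref{s:general} we prove it directly and without that assumption.

\begin{Thm}[Theorem~\ref{thm:general}]\label{thm:intro-general}
Consider a recollement of $\cT$ in terms of $\cT'$ and $\cT''$, all three compactly generated, and triangulated subcategories $\cS$, $\cS'$, $\cS''$ containing the respective compact objects. If the first row restricts to a short exact sequence $\cS''\to\cS\to\cS'$, then
\[
\cS''/\cT''^c\longrightarrow\cS/\cT^c\longrightarrow\cS'/\cT'^c
\]
is a short exact sequence. The same implication holds for exactness up to direct summands.
\end{Thm}

Algebraicity was avoided in \cite[Theorem 1.1(1)]{SZZ} under the conditions that the three categories are pre-approximable and that $\cS''$ consists of pseudo-compact objects. For Theorem~\ref{thm:intro-general} we follow \cite{SZZ} in using Verdier's criterion. We verify its hypothesis with a lemma of Neeman \cite{Neeman92}, which needs neither condition.

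\subsection*{Notation}
We fix a commutative ring $k$. Triangulated categories, triangle functors and adjunctions are $k$-linear. Triangulated subcategories are full and closed under isomorphisms. They are called \emph{thick} if they are also closed under direct summands. When $\cT$ has infinite direct sums, $\cT^c$ is its subcategory of \emph{compact} objects, those $P$ for which $\Hom_{\cT}(P,?)$ preserves direct sums. Quotients of large categories are formed in a larger universe if necessary.

\section{Recollements and derived categories of dg algebras}\label{s:prelim}

This section fixes the terminology and records which functors of a recollement preserve which subcategories.

\subsection{Recollements}
A \emph{recollement} \cite{BBD} of $\cT$ in terms of $\cT'$ and $\cT''$ consists of triangle functors
\begin{equation}\label{rec}
\xymatrix@C=4pc{\cT' \ar[r]|{i_*} &\cT \ar@/_1pc/[l]_{i^*} \ar@/^1pc/[l]^{i^!} \ar[r]|{j^*} &\cT'' \ar@/_1pc/[l]_{j_!} \ar@/^1pc/[l]^{j_*}}
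\end{equation}
with the following properties. Each functor is left adjoint to the one below it, the functors $i_*$, $j_!$, $j_*$ are fully faithful, $j^*i_*=0$, and for every $X\in\cT$ the counits and units fit into the \emph{gluing triangles}
\begin{gather}
j_!j^*X\longrightarrow X\longrightarrow i_*i^*X\longrightarrow j_!j^*X[1],\label{tri:upper}\\
i_*i^!X\longrightarrow X\longrightarrow j_*j^*X\longrightarrow i_*i^!X[1].\label{tri:lower}
\end{gather}
Since $i_*$ and $j_*$ are fully faithful, we have
\[
i^*i_*\cong\id,\qquad i^!i_*\cong\id,\qquad j^*j_*\cong\id.
\]
The recollement \emph{extends one step downwards} when the functors $i^!$ and $j_*$ of the third row admit right adjoints as well.

\subsection{Derived categories of dg algebras}
Let $k$ be noetherian. For a dg $k$-algebra $A$, we write $\D(A)$ for the derived category of right dg $A$-modules and $\per(A)$ for its thick subcategory generated by $A$. One has $\per(A)=\D(A)^c$ by \cite[Section 5]{Keller94}. The objects $X$ for which
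\[
\h^*(X)=\bigoplus_{p\in\mathbb Z}\Hom_{\D(A)}(A,X[p])
\]
is a finitely generated $k$-module form a thick subcategory $\D_{\fg}(A)$. The next lemma is standard; compare \cite[Theorem 5.1]{Neeman96} and \cite[Lemma 2.5]{JYZ}.

\begin{Lem}\label{lem:restrict}
Let $A$ and $B$ be dg $k$-algebras, and let $F\colon\D(A)\to\D(B)$ be a triangle functor with right adjoint $G$. If $G$ itself has a right adjoint, then $F$ preserves $\per$ and $G$ preserves $\D_{\fg}$.
\end{Lem}

\begin{proof}
Being a left adjoint, $G$ preserves direct sums. Hence so does $\Hom(FP,?)\cong\Hom(P,G?)$ for compact $P$, which is the first claim. Let $Y\in\D_{\fg}(B)$. As $k$ is noetherian, the objects $Q$ for which $\bigoplus_p\Hom(Q,Y[p])$ is finitely generated form a thick subcategory of $\D(B)$. It contains $B$, hence also $FA\in\per(B)$. For $Q=FA$ the module in question is $\h^*(GY)$.
\end{proof}

\section{Triangle quotients along a recollement}\label{s:quotients}

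In this section we establish the two equivalences in \eqref{diag:proof} for an abstract recollement.

Let $\cP$ be a triangulated subcategory of a triangulated category $\cF$. Recall from \cite[Chapitre II, \S2]{Verdier} that the quotient functor $\cF\to\cF/\cP$ is the identity on objects and is universal among triangle functors vanishing on $\cP$. It inverts the morphisms with cone in $\cP$, and
\begin{equation}\label{eq:fractions}
\Hom_{\cF/\cP}(X,Y)=\varinjlim_{s\colon Y\to Z}\Hom_{\cF}(X,Z),
\end{equation}
where $s$ runs over the morphisms with source $Y$ and cone in $\cP$. Thus every morphism of $\cF/\cP$ is a fraction $s^{-1}f$. In particular, when two functors descend to quotients, so does any natural transformation between them.

\begin{Lem}[Verdier]\label{lem:tautological}
For triangulated subcategories $\cP\subset\cN$ of $\cF$, the sequence $\cN/\cP\to\cF/\cP\to\cF/\cN$ is short exact.
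\end{Lem}

\begin{proof}
If $Y\in\cN$, then every $Z$ in \eqref{eq:fractions} lies in $\cN$, so the first functor is fully faithful. Both $(\cF/\cP)/(\cN/\cP)$ and $\cF/\cN$ are universal for triangle functors on $\cF$ vanishing on $\cN$.
\end{proof}

Now take a recollement \eqref{rec} and triangulated subcategories
\[
\cP'\subset\cF'\subset\cT',\qquad \cP\subset\cF\subset\cT,\qquad \cP''\subset\cF''\subset\cT''.
\]

\begin{Prop}\label{prop:key}
Assume that $i^*,j_!,i_*,j^*$ restrict to functors between $\cP',\cP,\cP''$, and that $i_*,j^*,i^!,j_*$ restrict to functors between $\cF',\cF,\cF''$. Put
\[
\cN=\{X\in\cF\mid j^*X\in\cP''\}.
\]
\begin{itemize}
\item[(a)] $i_*$ induces an equivalence $\cF'/\cP'\to\cN/\cP$, with quasi-inverse induced by $i^*$.
\item[(b)] $j^*$ induces an equivalence $\cF/\cN\to\cF''/\cP''$, with quasi-inverse induced by $j_*$.
\end{itemize}
Consequently $\cF'/\cP'\xrightarrow{\bar i_*}\cF/\cP\xrightarrow{\bar j^*}\cF''/\cP''$ is a short exact sequence.
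\end{Prop}

\begin{proof}
The subcategory $\cN$ is triangulated. It contains $\cP$ because $j^*\cP\subset\cP''$, and it contains $i_*\cF'$ because $j^*i_*=0$.

(a) Let $X\in\cN$. Then $j_!j^*X\in\cP$, so by \eqref{tri:upper} the unit $X\to i_*i^*X$ has its cone in $\cP$. In particular $i_*i^*X\in\cF$, whence $i^*X\cong i^!i_*i^*X\in\cF'$. Thus $i_*$ and $i^*$ restrict to functors $\cF'\rightleftarrows\cN$. Since $i_*\cP'\subset\cP$ and $i^*\cP\subset\cP'$, they descend to $\cF'/\cP'\rightleftarrows\cN/\cP$. There the unit $\id\to i_*i^*$ becomes invertible, and $i^*i_*\cong\id$ holds already.

(b) We have $j^*\cN\subset\cP''$ by definition, and $j_*\cP''\subset\cN$ because $j_*\cF''\subset\cF$ and $j^*j_*\cong\id$. So $j^*$ and $j_*$ descend to $\cF/\cN\rightleftarrows\cF''/\cP''$. For $X\in\cF$ we have $i_*i^!X\in i_*\cF'\subset\cN$, so by \eqref{tri:lower} the unit $X\to j_*j^*X$ becomes invertible in $\cF/\cN$. Together with $j^*j_*\cong\id$, this proves (b).

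These equivalences identify the last sequence with that of Lemma~\ref{lem:tautological}.
\end{proof}

\section{The localisation theorem for the singularity category}\label{s:main}

In this section $k$ is noetherian and we prove Theorem~\ref{thm:intro}.

A dg $k$-algebra $A$ is \emph{proper} when $A\in\D_{\fg}(A)$. Then $\per(A)\subset\D_{\fg}(A)$, and one sets $\D_{\sg}(A)=\D_{\fg}(A)/\per(A)$. For a module-finite $k$-algebra this is the usual singularity category, by the standard identifications $\D^b(\mathrm{mod}\,A)\simeq\D_{\fg}(A)$ and $\K^b(\mathrm{proj}\,A)\simeq\per(A)$.

\begin{Thm}\label{thm:main}
For proper dg $k$-algebras $A$, $B$, $C$, every recollement \eqref{rec:dg} extending one step downwards gives a short exact sequence
\[
\D_{\sg}(B)\xrightarrow{\ \bar i_*\ }\D_{\sg}(A)\xrightarrow{\ \bar j^*\ }\D_{\sg}(C).
\]
Moreover, the essential image of $\bar i_*$ is the whole kernel of $\bar j^*$.
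\end{Thm}

\begin{proof}
Lemma~\ref{lem:restrict} applies to each of the adjoint pairs
\[
(i^*,i_*),\qquad (j_!,j^*),\qquad (i_*,i^!),\qquad (j^*,j_*).
\]
So the four left members preserve $\per$ and the four right members preserve $\D_{\fg}$. These are the hypotheses of Proposition~\ref{prop:key}, with the categories $\per$ as $\cP',\cP,\cP''$ and the categories $\D_{\fg}$ as $\cF',\cF,\cF''$. Hence the sequence is short exact. Since $\per(C)$ is thick, the kernel of $\bar j^*$ is $\cN/\per(A)$, and the last claim is part (a) of the proposition.
\end{proof}

\section{The localisation theorem for the AGK category}\label{s:agk}

In this section $k$ is a field. If a dg $k$-algebra $A$ is \emph{homologically smooth}, that is, perfect as a bimodule over itself, then $\D_{\fg}(A)\subset\per(A)$; see the proof of \cite[Lemma 4.1]{Keller08}. Following \cite{JYZ}, we call $\D_{\agk}(A)=\per(A)/\D_{\fg}(A)$ the \emph{AGK category} of $A$.

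\begin{Thm}[{\cite[Theorem 5.1]{JYZ}}]
For homologically smooth dg $k$-algebras $A$, $B$, $C$, every recollement \eqref{rec:dg} extending one step downwards gives a short exact sequence
\[
\D_{\agk}(B)\xrightarrow{\ \bar i_*\ }\D_{\agk}(A)\xrightarrow{\ \bar j^*\ }\D_{\agk}(C).
\]
\end{Thm}

\begin{proof}
By Lemma~\ref{lem:restrict} again, the upper two rows preserve $\per$ and the lower two preserve $\D_{\fg}$. The opposite categories form a recollement with the same second row and with the first and third rows interchanged. Apply Proposition~\ref{prop:key} to it, with the categories $\D_{\fg}^{\mathrm{op}}$ as $\cP',\cP,\cP''$ and the categories $\per^{\mathrm{op}}$ as $\cF',\cF,\cF''$, and take opposites again.
\end{proof}

\section{A generalisation to compactly generated categories}\label{s:general}

In this section we prove Theorem~\ref{thm:intro-general}. Nothing here is needed for Theorem~\ref{thm:intro}.

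Let $\cT$ have infinite direct sums. For a class $\cC$ of objects, $\Loc(\cC)$ denotes its closure under shifts, cones and direct sums. The category $\cT$ is \emph{compactly generated} when $\cT=\Loc(\cC)$ for some set $\cC$ of compact objects.

\begin{Thm}\label{thm:general}
Let \eqref{rec} be a recollement of compactly generated triangulated categories, and take triangulated subcategories
\[
\cT'^c\subset\cS'\subset\cT',\qquad \cT^c\subset\cS\subset\cT,\qquad \cT''^c\subset\cS''\subset\cT''.
\]
Suppose that $j_!$ and $i^*$ restrict to a sequence $\cS''\to\cS\to\cS'$ which is short exact (respectively, short exact up to direct summands). Then the induced sequence
\[
\cS''/\cT''^c\xrightarrow{\ \bar j_!\ }\cS/\cT^c\xrightarrow{\ \bar i^*\ }\cS'/\cT'^c
\]
has the same property.
\end{Thm}

\subsection{A factorisation lemma}
Part (a) below is due to Neeman \cite[Lemma 2.3]{Neeman92}, and the step from (a) to (b) is Verdier's criterion, see \cite[Lemma 4.7.1]{Krause10}. We include both proofs. Note that by \eqref{eq:fractions} a morphism $f$ of $\cF$ vanishes in $\cF/\cP$ if and only if $sf=0$ for some $s$ with cone in $\cP$, that is, if and only if $f$ factors through an object of $\cP$.

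\begin{Lem}\label{lem:factor}
Let $\cT$ have infinite direct sums and let $\cC$ be a triangulated subcategory of $\cT^c$.
\begin{itemize}
\item[(a)] Every morphism from a compact object to an object of $\Loc(\cC)$ factors through an object of $\cC$.
\item[(b)] Let $\cE\subset\cS$ be triangulated subcategories of $\cT$ with $\cC\subset\cE\subset\Loc(\cC)$ and $\cT^c\subset\cS$. Then $\cE/\cC\to\cS/\cT^c$ is fully faithful.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Let $\cL$ consist of those $X$ for which every morphism from a compact object to $X$ factors through an object of $\cC$. It contains $\cC$. It is closed under direct sums, since a morphism from a compact object to a direct sum factors through a finite subsum. By the dual of \eqref{eq:fractions}, a morphism $P\to X$ in $\cT/\cC$ has the form $fs^{-1}$, where $s\colon P'\to P$ has cone in $\cC$; if $P$ is compact, so is $P'$. Therefore
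\[
\cL=\{X\in\cT\mid \Hom_{\cT/\cC}(P,X)=0\text{ for all }P\in\cT^c\}.
\]
This shows that $\cL$ is triangulated, so $\Loc(\cC)\subset\cL$.

(b) Let $X,Y\in\cE$, and let $P\xrightarrow{a}Y\xrightarrow{s}Z\to P[1]$ be a triangle with $P$ compact. By (a), $a$ factors through some $b\colon Q\to Y$ with $Q\in\cC$. Form a triangle $Q\xrightarrow{b}Y\xrightarrow{t}Y'\to Q[1]$ in $\cE$. Then $t$ is invertible in $\cE/\cC$, and $ta=0$ gives $t=us$ for some $u\colon Z\to Y'$.

Hence any morphism $s^{-1}f\colon X\to Y$ of $\cS/\cT^c$ equals $t^{-1}(uf)$, and the functor is full. If a morphism $g\colon X\to Y$ of $\cE$ vanishes in $\cS/\cT^c$, then $sg=0$ for some $s$ as above, so $tg=0$ and $g$ vanishes in $\cE/\cC$. As every morphism of $\cE/\cC$ is a morphism of $\cE$ followed by an isomorphism, the functor is faithful.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
We apply Lemma~\ref{lem:factor}(b) once at each end of the sequence. The left adjoints $j_!$ and $i^*$ preserve direct sums. They preserve compact objects as in the proof of Lemma~\ref{lem:restrict}, so $\bar j_!$ and $\bar i^*$ are defined, and $\bar i^*\bar j_!=0$.

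Identify $\cT''$ with the essential image of $j_!$. Then $\cT''^c\subset\cT^c$ and $\cS''\subset\cT''=\Loc(\cT''^c)$. The lemma, with $\cC=\cT''^c$ and $\cE=\cS''$, shows that $\bar j_!$ is fully faithful.

Now let $\cE\subset\cS'$ be the essential image of $i^*|_{\cS}$. By assumption $\cS/\cS''\to\cS'$ is fully faithful, so $\cE$ is a triangulated subcategory and $\cS/\cS''\simeq\cE$. Let $\cC\subset\cE\cap\cT'^c$ be the triangulated subcategory generated by $i^*\cT^c$. By the universal property of quotients, killing first $\cT^c$ and then $\cS''$ in $\cS$ has the same result as killing them in the other order. So the functor induced by $\bar i^*$ factors as
\[
(\cS/\cT^c)\big/(\cS''/\cT''^c)\xrightarrow{\ \simeq\ }\cE/\cC\longrightarrow\cS'/\cT'^c.
\]
Since $\cT=\Loc(\cT^c)$ and $i^*\colon\cT\to\cT'$ is essentially surjective and preserves direct sums, we have $\Loc(\cC)=\cT'$. The lemma, applied in $\cT'$, shows that the second arrow is fully faithful. Finally, by assumption every object of $\cS'$ lies in $\cE$ (respectively, is a direct summand of an object of $\cE$). So this arrow is an equivalence (respectively, an equivalence up to direct summands). \qed

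\end{document}
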